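# Existence and Error Bounds for Lagrangian Coherent Structures from Video Streams

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

The clouds of Jupiter are organized by zonal jets and by long-lived vortices such as the Great Red Spot (GRS). Hadjighasem and Haller [1, 2] located material jet cores and a material GRS boundary by applying the geodesic theory of Lagrangian coherent structures (LCSs) [3, 4] to winds reconstructed from Cassini footage. These curves were found by a numerical search in one wind field. Their relevance to the true winds rests on structural stability, which gives no error bound. This matters because an advected brightness field does not determine the velocity along its own contours, unless extra measurements [5] or a momentum equation [6] are supplied.

Later work has provided a necessary index condition for geodesic vortices [7], faster algorithms [8, 9], and other notions of coherence [10–12]. Convergence of geodesic LCSs to Kolmogorov–Arnold–Moser (KAM) curves has been observed numerically [3, 13]. To our knowledge, there is no general sufficient condition for geodesic jet cores or vortices to exist, no bound on their position error, and no proof of this convergence.

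Here we establish the following.

1. Jet cores solve a scalar Hamilton–Jacobi equation. Under explicit inequalities, the closed core exists, is unique, and depends Lipschitz continuously on the strain tensor.
2. If one dimensionless number is at most $1/10$, an annulus is filled with elliptic LCSs away from its edges, and every elliptic LCS in it obeys explicit bounds.
3. All incompressible reconstructions of a video with twist at least $K$ have the same elliptic LCSs up to $O(1/K)$. In contrast, a closed shearless curve can be placed near any regular closed contour without changing the video.
4. Over $N$ periods of a time-periodic flow, geodesic LCSs approach nondegenerate twist and shearless KAM curves at the rate $1/N$. In the twist case we show that this rate is sharp.

The first three results allow arbitrary time dependence, and the first two allow compressibility. All hold on curved surfaces, such as an oblate planet. The proofs use vanishing viscosity and comparison [14], the monotonicity of rotated vector fields [15], and the classical use of initial and final angles as coordinates for a twist map.

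## 2 Background: Lagrangian coherent structures

Let $F$ be the flow map of a smooth velocity field over $[t_0,t_1]$ on an oriented Riemannian surface. The Cauchy–Green tensor $C=DF^{\top}DF$ has eigenvalues $0<\lambda_1\le\lambda_2$ and unit eigenvectors $\xi_1,\xi_2$. Curves are regular and $C^1$. We write $\mathbb T=\mathbb R/\mathbb Z$, and $\|\cdot\|$ for the supremum norm (of the operator norm, for tensors).

### 2.1 Shearless LCSs

A curve is *shearless* if its tangent is everywhere an eigenvector of $C$. Away from *singularities*, where $\lambda_1=\lambda_2$, it is a shrink line (tangent to $\xi_1$) or a stretch line (tangent to $\xi_2$).

In orthogonal coordinates $(x,y)$ with unit coordinate vectors $e,n$, put

$$b=\langle n,Ce\rangle,\qquad q=\langle e,Ce\rangle-\langle n,Cn\rangle,\qquad \delta=q_xb_y-q_yb_x .$$

Singularities are the common zeros of $b$ and $q$. A singularity is *nondegenerate* if $\delta\ne0$. It is then a wedge for $\delta>0$ and a trisector for $\delta<0$ [16]. Only three lines of each family end at a trisector, so trisector–wedge connections are locally unique.

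The *neutrality* of a $\xi_i$-line is $\mathcal N=(\sqrt{\lambda_j}-1)^2$, where $j\neq i$. The line is a *weak minimizer* if $\operatorname{Hess}\mathcal N(\xi_j,\xi_j)>0$ on the normal segment from each of its nonsingular points to the nearest trench, that is, the nearest nondegenerate minimum of $\mathcal N$ along the normal. A *parabolic LCS*, or jet core, is an alternating chain of shrink and stretch lines, each of which joins a trisector to a wedge and is a weak minimizer [3].

### 2.2 Strainless LCSs

By an *elliptic LCS* we mean a closed curve whose tangent vectors are all stretched by one factor $\lambda$. Where $\lambda_1<\lambda^2<\lambda_2$, exactly two directions $\eta_\lambda^\pm$ have this stretching, and elliptic LCSs are closed orbits of these line fields [4]. The outermost member of a nested family is a vortex boundary. We do not require closed orbits to be isolated. Theorem 2(iii) decides when they are hyperbolic limit cycles.

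## 3 Results

### 3.1 Jet cores

Consider a strip $\Sigma=\mathbb T\times[y_-,y_+]$ in orthogonal coordinates, such as longitude and latitude. The vector $\partial_x+p\,\partial_y$ is parallel to $e+mn$, where $m=p|\partial_y|/|\partial_x|$. Fix $p_0>0$ such that $|m|\le1/2$ on $\Sigma$ for $|p|\le p_0$. The vector is an eigenvector of $C$ exactly when

$$\Phi(x,y,p):=b-\tau q=0,\qquad \tau=\frac{m}{1-m^2}. \tag{1}$$

Our first assumption says that the shear changes sign across the strip.

**(J1)** For $|p|\le p_0$, we have $|\Phi_y|\ge k>0$ on $\Sigma$, and $\Phi$ has opposite signs on the two edges of $\Sigma$.

Then (1) is equivalent to $y=G(x,p)$ for a smooth function $G$. Shearless graphs of slope at most $p_0$ are therefore the solutions of the discounted Hamilton–Jacobi equation

$$y=G(x,y'). \tag{2}$$

Unlike the eigenvector fields, $G$ is smooth at the singularities of $C$. Our second assumption is

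**(J2)** $\ \|G_x\|<p_0\ $ and $\ \|G_{xp}\|+\sqrt{\|G_{xx}\|\,\|G_{pp}\|}<1/2$.

**Theorem 1.** *Assume (J1) and (J2).*

*(i) $\Sigma$ contains exactly one closed shearless curve $\gamma$. It is the graph of a $C^{1,1}$ function $y_*$ with $|y_*'|\le\|G_x\|$.*

*(ii) Every singularity in $\Sigma$ lies on $\gamma$. If there are singularities and all are nondegenerate, then $\gamma$ is an alternating chain of shrink and stretch lines, each joining a trisector to a wedge.*

*(iii) Let $\hat C$ be any symmetric tensor field. Every closed shearless curve of $\hat C$ in $\Sigma$ satisfies*

$$|y-y_*(x)|\le \frac{5}{3k}\,\|C-\hat C\| .$$

*Proof.* See Appendix A.

The bound in (iii) involves no derivatives of the error. It holds even if the error creates or destroys singularities, in which case structural stability does not apply. The neutrality condition is verified in Theorem 3.

### 3.2 Vortices

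Let $h$ and $\tilde h$ be functions with regular closed contours on annuli at times $t_0$ and $t_1$. One may take the smoothed brightness of the first and last frames. We do not yet assume that brightness is conserved.

Let $L(h)$ and $\tilde L(\tilde h)$ be the contour lengths. Let $s,\tilde s\in\mathbb T$ be arclength along the contours divided by these lengths. In the charts $(s,h)$ and $(\tilde s,\tilde h)$ we then have $|\partial_s|=L$ and $|\partial_{\tilde s}|=\tilde L$.

Let $A$ be an open subset of the first annulus that $F$ maps into the second. We regard quantities with a tilde as functions on $A$ by composing them with $F$. Define the *winding* and the *length ratio*

$$W=\tilde s-s,\qquad \ell=\tilde L/L .$$

We assume that $W$ has a real-valued branch and that $(s,W)$ are coordinates on $A$. Denote their coordinate vector fields by $X$ and $Y$, and set $[f]=|Xf|+|Yf|$. Define

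$$\varepsilon=\sup_A\ \max\left\{\frac{|\partial_h|}{L}[h],\ \ \frac{|\partial_{\tilde h}|}{\tilde L}[\tilde h],\ \ \frac12[\log\ell]\right\}. \tag{3}$$

In the chart $(s,h)$ one has $[h]=(1+|W_s|)/|W_h|$, so strong differential rotation favors small $\varepsilon$. Let $A^\circ$ be the open set of points $(s_0,W_0)$ for which the band $\mathbb T\times[W_0-4\varepsilon,W_0+4\varepsilon]$ lies in $A$.

**Theorem 2.** *Assume $\varepsilon\le1/10$.*

*(i) Every elliptic LCS in $A$ is a smooth graph over $s\in\mathbb T$, along which*

$$|dW/ds|\le6\varepsilon,\qquad |\log(\lambda/\ell)|\le3.01\,\varepsilon .$$

*Its angle with the contours of $h$ is at most $\arcsin\varepsilon$. The angle of its image with the contours of $\tilde h$ is at most $\arcsin 2\varepsilon$.*

*(ii) Through each point of $A^\circ$ passes exactly one elliptic LCS contained in $A$.*

*(iii) The stretching factor of this LCS is a smooth function $\lambda$ on $A^\circ$. The LCS through a point is a hyperbolic limit cycle if and only if $Y\lambda\ne0$ there. Such limit cycles exist whenever $\log\ell$ varies by more than $6.02\,\varepsilon$ on a segment $\{s=\mathrm{const}\}$ in $A^\circ$.*

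*Proof.* See Appendix B.

Part (i) quantifies the observation in [1] that closed orbits tend to have $\lambda\approx1$. The factor $\lambda$ is close to a ratio of contour lengths, and this ratio is near one for a vortex that keeps its shape. By (ii), no LCS through $A^\circ$ is outermost, so each of them is an inner bound for the vortex.

### 3.3 What a video determines

Suppose now that a smooth brightness field is advected by an incompressible flow. A *reconstruction* is any smooth incompressible velocity field that advects the same brightness field.

Let $A$ be an open annulus whose closure is compact and is filled with regular closed contours of the first frame. Use action–angle coordinates $(\varphi,I)$ on $A$ and on its image. Here $I$ is the signed area from a reference contour in $A$ (or from its image), $\varphi\in\mathbb T$, and the area form is $d\varphi\wedge dI$. We label contours by $h=\tilde h=I$.

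**Theorem 3.** *Fix $M\ge1$. There is a $K_0$ such that the following holds for $K\ge K_0$. Both $K_0$ and the implied constants depend only on $M$ and the two charts.*

*(i) The flow map of every reconstruction has the form $F(\varphi,I)=(\varphi+\Omega(I),I)$. Every smooth $\Omega$ occurs.*

*(ii) Suppose $|\Omega'|\ge K$ on $A$. Then exactly one elliptic LCS in $A$ passes through each point outside an $O(1/K)$ neighborhood of $\partial A$. It is $O(1/K)$-close in $C^1$ to the contour through that point, and $\lambda=\tilde L/L+O(1/K)$. It lies within $O(1/K^2)$ of a level curve of $W$.*

*(iii) Suppose instead that $\Omega'(0)=0$, and that $K\le|\Omega''|\le MK$ and $|\Omega'''|\le MK$ on $A$. Then $A$ contains exactly one closed shearless curve. It is $O(1/K)$-close in $C^1$ to $\{I=0\}$, and its shrink and stretch segments are weak minimizers. Let $\rho_0(\varphi)$ be the tangential stretching factor of $\{I=0\}$. If $\rho_0$ takes the value $1$ and $|\rho_0-1|+|\rho_0'|\ge1/M$, then the curve is a parabolic LCS.*

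*Proof.* See Appendix C.

Part (i) is the known ambiguity of scalar image velocimetry [5] in Lagrangian form. By (ii), strongly twisting reconstructions agree on the elliptic LCSs, however much their Cauchy–Green tensors differ.

Some assumption on the twist is needed. A planar linear strain carries concentric circles to concentric ellipses, but its fields $\eta_\lambda^\pm$ are constant and have no closed orbits.

Jets behave differently. Taking $\Omega=KI^2/2$ in (i) and (iii) places the only closed shearless curve in $A$ arbitrarily near any prescribed contour. Locating a jet core therefore requires information beyond the contours, such as tracked cloud features.

### 3.4 Convergence to KAM curves

Let $P$ be the period map of a smooth, time-periodic, incompressible flow. Let $\Gamma$ be a smooth invariant circle on which $P$ is smoothly conjugate to a rotation by a Diophantine number $\omega_0$. The Birkhoff normal form theorem (see [17, §1.1]) provides smooth area-preserving coordinates near $\Gamma=\{I=0\}$ in which

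$$P(\varphi,I)=(\varphi+\omega(I),I)+O(I^5), \tag{4}$$

where $\omega$ is a polynomial with $\omega(0)=\omega_0$. Let $a_0(\varphi)$ be the length of $\partial_\varphi$ on $\Gamma$. We consider the LCSs of $F=P^N$.

**Theorem 4.** *(i) Suppose $\omega'(0)\neq0$. For all large $N$, each point of $\Gamma$ lies on an elliptic LCS that is $O(1/N)$-close to $\Gamma$ in $C^1$ and has $\lambda=1+O(1/N)$. If $a_0$ is not constant, there is a $c>0$ such that, for a set of $N$ of positive density, no elliptic LCS is contained in the $c/N$-neighborhood of $\Gamma$.*

*(ii) Suppose $\omega'(0)=0\ne\omega''(0)$, and fix a large $R$. For all large $N$, the strip $|I|\le R/N$ contains exactly one closed shearless curve, and it is $O(1/N)$-close to $\Gamma$ in $C^1$. If $a_0$ is a Morse function, this curve is a parabolic LCS for a set of $N$ of density one.*

*Proof.* See Appendix D.

### 3.5 Scope

We have processed no data, and we do not claim that the Cassini winds satisfy our hypotheses. Conditions (J1), (J2) and $\varepsilon\le1/10$ are explicit and can be tested on a computed flow map. The thresholds in Theorems 3 and 4 are not evaluated numerically. Our results cover jets that close on themselves, and they bound the outermost elliptic LCS from the inside only.

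## Appendix A: Proof of Theorem 1

**Existence.** By (J2) there is a $w_0>0$ with

$$\|G_{xx}\|+2\|G_{xp}\|w_0+\|G_{pp}\|w_0^2<w_0 . \tag{5}$$

For $\nu>0$ and $\theta\in[0,1]$, consider periodic solutions of

$$\nu y''=y-\theta G(x,y'). \tag{6}$$

Call a $C^2$ solution *admissible* if $|y'|\le p_0$ and $|y''|\le w_0$. Such a solution is smooth, and $p=y'$ and $w=y''$ satisfy

$$\nu p''=p-\theta G_x-\theta G_p\,p',$$

$$\nu w''=w-\theta\,(G_{xx}+2G_{xp}w+G_{pp}w^2)-\theta G_p\,w'.$$

Evaluating (6) at the extrema of $y$ gives $|y|\le\|G\|$. Evaluating the equation for $p$ at the extrema of $p$ gives $|p|\le\|G_x\|<p_0$. If $w=w_0$ at some point, then $w'=0$ and $w''\le0$ there, and the equation for $w$ contradicts (5). The value $-w_0$ is excluded in the same way. Admissible solutions thus satisfy both defining inequalities strictly.

Fix $\nu$. The set of $\theta$ with an admissible solution contains $0$, where $y=0$. It is closed by the Arzelà–Ascoli theorem, because the equation for $p$ bounds $y'''$.

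It is also open. The linearization $\eta\mapsto\nu\eta''+\theta G_p\eta'-\eta$ is Fredholm of index zero from $C^2(\mathbb T)$ to $C^0(\mathbb T)$, and is injective by the maximum principle. The implicit function theorem therefore applies.

Hence there is an admissible solution for $\theta=1$. These solutions are bounded in $C^2$ uniformly in $\nu$. As $\nu\to0$, a subsequence converges in $C^1$ to a $C^{1,1}$ solution $y_*$ of (2) with $|y_*'|\le\|G_x\|$. Its graph $\gamma$ lies in $\Sigma$ because $y_-<G<y_+$.

**Stability and uniqueness.** Let $\hat\gamma\subset\Sigma$ be a closed shearless curve of $\hat C$, not necessarily a graph. Choose $(x,y)\in\hat\gamma$ maximizing $|y-y_*(x)|$. There the unit tangent $\mathbf t$ of $\hat\gamma$ is parallel to $\partial_x+p\,\partial_y$ with $p=y_*'(x)$. The function $\hat\Phi$ built from $\hat C$ thus vanishes at $(x,y,p)$.

Direct calculation gives

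$$\Phi=\frac{1+m^2}{1-m^2}\,\langle\mathbf t^\perp,C\mathbf t\rangle .$$

Since $\Phi(x,y_*(x),p)=0$ and $|m|\le1/2$, we obtain

$$k\,|y-y_*(x)|\le|\Phi(x,y,p)|=|(\Phi-\hat\Phi)(x,y,p)|\le\tfrac53\|C-\hat C\| .$$

This proves (iii). Taking $\hat C=C$ completes (i).

**Singularities.** At a singularity $(x,y)$, the function $\Phi$ vanishes for every $p$. Hence $y=G(x,y_*'(x))=y_*(x)$, and the point lies on $\gamma$. Along $\gamma$ we have $b=\tau q$, so the singularities are exactly the zeros of $q|_\gamma$.

Let a dot denote $d/dx$ along $\gamma$. At a zero of $q$ we have $\dot b=\tau\dot q$, and so

$$\delta=\dot q\,b_y-q_y\dot b=\dot q\,(b_y-\tau q_y)=\dot q\,\Phi_y . \tag{7}$$

Nondegenerate singularities are therefore the simple zeros of $q|_\gamma$. If all zeros are simple, the sign of $\dot q$ alternates among them. Since $\Phi_y$ has one sign, wedges and trisectors alternate.

Finally, the tangential eigenvalue of $C$ on $\gamma$ exceeds the normal one by $q(1+m^2)/(1-m^2)$. Thus $\gamma$ is a stretch line where $q>0$ and a shrink line where $q<0$. ∎

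## Appendix B: Proof of Theorem 2

**Reduction to a scalar equation.** Since $\tilde s=s+W$,

$$X+uY=\partial_s+(Xh+uYh)\,\partial_h,$$

$$DF(X+uY)=(1+u)\,\partial_{\tilde s}+(X\tilde h+uY\tilde h)\,\partial_{\tilde h}.$$

For $|u|\le1$, the last terms have lengths at most $\varepsilon L$ and $\varepsilon\tilde L$ by (3). Hence

$$\left|\frac{|X+uY|}{L}-1\right|\le\varepsilon,\qquad \left|\frac{|DF(X+uY)|}{\tilde L}-(1+u)\right|\le\varepsilon . \tag{8}$$

Likewise $|Y|\le\varepsilon L$ and $|DF\,Y|\ge(1-\varepsilon)\tilde L$.

Put $\mu=\lambda/\ell$, and suppose $2/3<\mu<3/2$. Consider the quadratic polynomial

$$Q(u)=|DF(X+uY)|^2-\lambda^2|X+uY|^2 .$$

Its leading coefficient is positive, because $1-\varepsilon>\mu\varepsilon$. In particular, $Y$ is not stretched by the factor $\lambda$. The inequalities

$$\tfrac12+\varepsilon<\mu(1-\varepsilon),\qquad \mu(1+\varepsilon)<2-\varepsilon$$

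and (8) give $Q(-1)<0$, $Q(-1/2)<0$ and $Q(1)>0$. So $Q$ has simple roots $u_-<-1$ and $u_+\in(-1/2,1)$, which give the two directions $\eta_\lambda^\pm$. The root $u_+$ is smooth, and $\partial_\lambda u_+=-Q_\lambda/Q_u>0$.

We study the equation

$$dW/ds=u_+(s,W,\lambda) \tag{9}$$

on the open set where $2/3<\mu<3/2$. Since $|u_+|<1$, its solutions satisfy

$$|d\log\mu/ds|\le2\varepsilon . \tag{10}$$

From (8) we also have $|u_+-(\mu-1)|\le\varepsilon(1+\mu)$. For $0<\varepsilon\le1/10$, we have $\log\frac{1+\varepsilon}{1-\varepsilon}<2.01\varepsilon$. Using also $e^{0.301}<1.36$, $e^{0.401}<3/2$ and the convexity of the exponential, we obtain:

- **(a)** If $|\log\mu|\ge2.01\varepsilon$, then $u_+$ is nonzero and has the sign of $\log\mu$.
- **(b)** If $|\log\mu|\le3.01\varepsilon$, then $|u_+|\le6\varepsilon$.
- **(c)** If $|\log\mu|\le4.01\varepsilon$, then $2/3<\mu<3/2$ and $|u_+|\le8\varepsilon$.

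**Proof of (i).** Let $\gamma\subset A$ be an elliptic LCS with any factor $\lambda$. Take a point of $\gamma$, with $s=s_0$, where $W$ is maximal. The tangent there is $X$. By (8), $|\log\mu|\le2.01\varepsilon$ at this point, and the root $u=0$ must be $u_+$.

The tangent of $\gamma$ is continuous and the two roots are separated. Hence $\gamma$ follows (9) as long as $2/3<\mu<3/2$. By (10) and (c), it does so for $|s-s_0|\le1$, with $s$ lifted to $\mathbb R$.

The functions $W(s)$ and $W(s-1)$ both solve (9) on $[s_0,s_0+1]$. By maximality, their difference is nonnegative at $s_0$ and nonpositive at $s_0+1$. It vanishes somewhere, and so vanishes identically. Thus $\gamma$ is the graph of a $1$-periodic solution.

Every point of $\gamma$ is within half a period of $s_0$. Hence (10) gives $|\log\mu|\le3.01\varepsilon$ on $\gamma$, and (b) gives the slope bound. The angle bounds follow from the two decompositions preceding (8), with $1+u_+>1/2$.

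**Proof of (ii).** Let $(s_0,W_0)\in A^\circ$, and put $\lambda=\ell(s_0,W_0)e^\kappa$ with $|\kappa|\le3.01\varepsilon$. Solve (9) with $W(s_0)=W_0$. As long as the solution exists and $|s-s_0|\le1/2$, (10) gives

$$|\log\mu-\kappa|\le\varepsilon,$$

and then (c) gives $|W-W_0|\le4\varepsilon$. The solution stays in a compact subset of the domain of (9), so it exists on this whole interval.

By (a), the difference $W(s_0+\frac12)-W(s_0-\frac12)$ is positive for $\kappa=3.01\varepsilon$ and negative for $\kappa=-3.01\varepsilon$. It vanishes for some $\kappa$ in between, and the corresponding solution is an elliptic LCS.

Uniqueness is the non-intersection property noted in [4]. In our setting, two periodic solutions with the same $\lambda$ coincide if they meet. If their factors differ, then $\partial_\lambda u_+>0$ shows that their difference has a derivative of one strict sign at all its zeros. A periodic function with this property has no zeros.

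**Proof of (iii).** Let $\Pi(W,\lambda)$ be the period map of (9) based at $s_0$, near a closed orbit. The variational equation and $\partial_\lambda u_+>0$ give $\Pi_\lambda>0$. The equation $\Pi(W_0,\lambda)=W_0$ therefore defines $\lambda$ as a smooth function of $(s_0,W_0)$, and

$$\Pi_W-1=-\Pi_\lambda\,Y\lambda .$$

This proves the criterion. If $\log\ell$ varies by more than $6.02\varepsilon$ on a segment $\{s=\mathrm{const}\}$, then $\lambda$ is not constant there by (i). Hence $Y\lambda\ne0$ somewhere on it. ∎

## Appendix C: Proof of Theorem 3

**Proof of (i).** Two reconstructions differ by a field tangent to the brightness contours. They therefore carry each regular closed contour to the same curve. Area preservation gives $\tilde I=I$ and then $\partial\tilde\varphi/\partial\varphi=1$, which is the stated form.

Conversely, let $F^t$ be the flow of one reconstruction, and let $\Omega_1(I)$ be smooth. Cut $\Omega_1$ off in a slightly larger annulus of regular contours, and set

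$$H^t(\varphi,I)=\Big(\varphi+\frac{t-t_0}{t_1-t_0}\,\Omega_1(I),\ I\Big).$$

Then $F^t\circ H^t$ preserves area, advects the same brightness field, and replaces $\Omega$ by $\Omega+\Omega_1$.

**Proof of (ii).** Write $s=S(\varphi,I)$ and $\tilde s=\tilde S(\tilde\varphi,I)$. The $\varphi$-derivatives of $S$ and $\tilde S$ lie between positive constants. From $W=\tilde S(\varphi+\Omega,I)-S(\varphi,I)$ we obtain, in the chart $(s,h)$,

$$W_s=O(1),\qquad W_h=\tilde S_\varphi\,\Omega'+O(1). \tag{11}$$

Thus $|W_h|\ge cK$ for large $K$, and $(s,W)$ are coordinates on $A$. Moreover $[h]=[\tilde h]=O(1/K)$, and $\ell$ is a fixed smooth function of $h$. Hence $\varepsilon=O(1/K)$.

By (11), the band $|W-W_0|\le4\varepsilon$ around a point stays within $O(1/K)$ of the contour through that point. So $A^\circ$ contains all points outside an $O(1/K)$ neighborhood of $\partial A$. Theorem 2 now gives existence, uniqueness and the $O(1/K)$ bounds. Finally, $W$ varies by at most $3\varepsilon$ along an LCS. Dividing by $|W_h|\ge cK$ gives the $O(1/K^2)$ bound.

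For (iii) we need a lemma, which is also used in Appendix D. Since $\det C=1$, we can write, in the frame $(e,n)$,

$$C=\begin{pmatrix}\rho^2&\rho\sigma\\ \rho\sigma&\sigma^2+\rho^{-2}\end{pmatrix},\qquad\rho>0 .$$

**Lemma.** *Fix orthogonal coordinates, put $z=Ky$, and let $\Sigma=\{|z|\le R\}$. Suppose that the following hold uniformly for large $K$, with norms taken in $(x,z)$:*

- *$\rho=\rho_0(x)+O(1/K)$ in $C^2$, and $\rho_0$, $1/\rho_0$ and $\sigma$ are bounded in $C^2$;*
- *$|\sigma_z|\ge c>0$, with $\sigma\ge1$ on one edge of $\Sigma$ and $\sigma\le-1$ on the other.*

*Then (J1) and (J2) hold for large $K$, with $1/k=O(1/K)$ and $\|G_x\|=O(1/K)$. The shrink and stretch segments of $\gamma$ are weak minimizers. If $\rho_0$ takes the value $1$ and $|\rho_0-1|+|\rho_0'|\ge1/M$, then $\gamma$ is a parabolic LCS.*

*Proof.* The functions $b=\rho\sigma$ and $q=\rho^2-\rho^{-2}-\sigma^2$ are bounded in $C^2$, and $b_z=\rho\sigma_z+O(1/K)$. Also $\tau$ and $\tau_z$ are $O(p_0)$. For a small $p_0$ independent of $K$, the derivative $\Phi_z$ is therefore bounded away from zero, and $\Phi$ has opposite signs on the edges. This is (J1), with $k$ proportional to $K$.

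Since $\Phi$ is bounded in $C^2(x,z,p)$, implicit differentiation shows that $KG$ is bounded in $C^2(x,p)$. This gives (J2) and $\|G_x\|=O(1/K)$.

Put $\alpha=\rho-1/\rho$ and $r=\sqrt{\alpha^2+\sigma^2}$, so that $r=\sqrt{\lambda_2}-\sqrt{\lambda_1}$. On $\gamma$ we have $\tau=O(1/K)$, and (1) reads $\sigma(\rho+\tau\sigma)=\tau\alpha(\rho+1/\rho)$. Hence

$$\sigma=O(|\alpha|/K)\quad\text{on }\gamma. \tag{12}$$

Each of the two neutralities has the form

$$\mathcal N=f(r),\qquad f(r)=\big(\sqrt{1+r^2/4}\pm r/2-1\big)^2 .$$

For bounded $r>0$, the derivative $f''$ is bounded and $f'(r)/r$ lies between positive constants.

Consider a geodesic whose direction is within $O(1/K)$ of $n$. Let a dot now denote differentiation with respect to $K$ times arclength. Then $\dot x$ and $\ddot x$ are $O(K^{-2})$, $\ddot z=O(1/K)$, and $\dot z$ lies between positive constants. It follows that $\dot\alpha,\ddot\alpha=O(1/K)$, that $\dot\sigma,\ddot\sigma=O(1)$, and that $|\dot\sigma|$ is bounded below. Moreover,

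$$\dot{\mathcal N}=\frac{f'}{r}(\alpha\dot\alpha+\sigma\dot\sigma),\qquad
\ddot{\mathcal N}=\frac{f'}{r}\big(\dot\sigma^2+\dot\alpha^2+\alpha\ddot\alpha+\sigma\ddot\sigma\big)+\Big(f''-\frac{f'}{r}\Big)\dot r^2 . \tag{13}$$

Fix a nonsingular point of $\gamma$. By (12), the value $\alpha_0$ of $\alpha$ there is nonzero. Take the normal geodesic segment centered at this point, of half-length $\Lambda|\alpha_0|/K^2$, where $\Lambda$ is a large fixed constant. On this segment,

$$\alpha=\alpha_0\big(1+O(K^{-2})\big),\qquad\sigma=O(|\alpha_0|/K).$$

The segment therefore stays in $\Sigma$. On it, $q$ has one sign and $b/q=O(1/K)$. So the eigenvector $\xi_j$ that is normal to $\gamma$ at the center stays within $O(1/K)$ of $n$.

At each point of the segment we may thus apply (13), both along the segment and in the direction $\xi_j$. In either case $\dot r=(\alpha\dot\alpha+\sigma\dot\sigma)/r=O(1/K)$, so

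$$\ddot{\mathcal N}=(f'/r)\,\dot\sigma^2+O(1/K)>0 .$$

At the two ends, $\sigma\dot\sigma$ has opposite signs and modulus at least $(c_1\Lambda-c_2)|\alpha_0|/K$, while $|\alpha\dot\alpha|\le c_3|\alpha_0|/K$. For large $K$, the positive constants $c_i$ do not depend on $\Lambda$. For large $\Lambda$, then, $\dot{\mathcal N}$ changes sign on the segment. The segment contains the nearest trench, which proves weak minimality.

Finally, along $\gamma$ we have $dz/dx=O(1)$ and $\sigma=O(1/K)$. Hence

$$q|_\gamma=\rho_0^2-\rho_0^{-2}+O(1/K)\quad\text{in }C^1 .$$

Under the last hypothesis of the lemma, $q|_\gamma$ has zeros for large $K$, and all are simple. By (7) and Theorem 1(ii), $\gamma$ is a parabolic LCS. ∎

**Proof of (iii).** Take $y=I$. Let $x$ be constant on the orthogonal trajectories of the contours, with $x=\varphi$ on $\{I=0\}$. Since the area form is $d\varphi\wedge dI$, we can write

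$$\partial_\varphi=a\,e,\qquad\partial_I=\beta\,e+a^{-1}n,$$

and similarly in the last frame. By (i), $DF\,e=\rho\,\tilde e$ and $DF\,n=\sigma\,\tilde e+\rho^{-1}\tilde n$, where

$$\rho=\tilde a/a,\qquad \sigma=a\tilde a\,\Omega'+a\tilde\beta-\beta\tilde a . \tag{14}$$

Since $|\Omega'|\ge|z|$, we can fix $R$ such that $|\sigma|\ge2$ wherever $|z|\ge R$, with opposite signs on the two sides.

On $|z|\le R$ we have $\Omega-\Omega(0)=O(1/K)$ in $C^2(z)$. Hence $a,\tilde a,\beta,\tilde\beta$ differ from their values at $z=0$ by $O(1/K)$ in $C^2(x,z)$. Also $\Omega'$ is bounded in $C^2(z)$, and

$$\sigma_z=a\tilde a\,\Omega''/K+O(1/K).$$

The lemma therefore applies.

It remains to prove uniqueness in all of $A$. At the extrema of $I$ on a closed shearless curve, the tangent is $e$, so $\sigma=0$. The curve thus lies in $|z|<R$, where Theorem 1 applies. ∎

## Appendix D: Proof of Theorem 4

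Let $P_0(\varphi,I)=(\varphi+\omega(I),I)$ and $z=NI$, and fix $R$. In the coordinates $(\varphi,z)$, (4) gives $P=P_0+O(N^{-4})$ in $C^3$ on $|z|\le R+1$. For $|i|\le N$, the maps

$$P_0^i(\varphi,z)=(\varphi+i\,\omega(z/N),\,z)$$

have uniformly bounded derivatives of orders one to four. Hence $E_i=P_0^{-i-1}\circ P\circ P_0^{i}$ equals $\mathrm{id}+O(N^{-4})$ in $C^3$ for $0\le i<N$. By the chain rule,

$$P_0^{-N}\circ P^N=E_{N-1}\circ\dots\circ E_0=\mathrm{id}+O(N^{-3})$$

in $C^3$ on $|z|\le R$, and the intermediate images stay in $|z|\le R+1$. Therefore

$$P^N=P_0^N+O(N^{-3})\quad\text{in }C^3(\varphi,z). \tag{15}$$

The map $P_0^N$ has the form in Theorem 3(i), with $\Omega=N\omega$ and the same chart at both times.

**Proof of (i).** Take $A=\{|z|<R\}$. By (11) and (15), for large $N$,

$$|W_s|\le c_2,\qquad c_1\le|W_z|\le c_2,$$

with positive constants independent of $R$. The functions $h=z/N$ and $\tilde h=(z+O(N^{-3}))/N$ have first derivatives $O(1/N)$ in $(s,z)$, and hence also in $(s,W)$. So $\varepsilon=O(1/N)$ and $\ell=1+O(N^{-4})$. For $R$ large enough, $\Gamma\subset A^\circ$. Theorem 2 gives the first claim.

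For the second, let $d(\theta)$ be the oscillation of $\varphi\mapsto S(\varphi+\theta,0)-S(\varphi,0)$. The oscillation of $W$ on $\Gamma$ is $d(N\omega_0)$. Since $S_\varphi(\cdot,0)$ is proportional to the nonconstant function $a_0$, the continuous function $d$ exceeds some $d_0>0$ on an interval. By equidistribution, $d(N\omega_0)>d_0$ for a set of $N$ of positive density.

By Theorem 2(i), an elliptic LCS contained in $|z|\le z_0<R$ is a graph over $s$ on which $W$ oscillates by at most $3\varepsilon$. Comparing it with $\Gamma$ gives

$$d(N\omega_0)\le3\varepsilon+2c_2z_0 .$$

For large $N$ in the above set, this forces $z_0\ge d_0/(4c_2)$.

**Proof of (ii).** Near $\Gamma$, the function $\Omega=N\omega$ satisfies the derivative bounds of Theorem 3(iii), with $K$ proportional to $N$. As shown after (14), the Cauchy–Green tensor of $P_0^N$ satisfies the two itemized hypotheses of the lemma, with

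$$\rho_0(\varphi)=a_0(\varphi+N\omega_0)/a_0(\varphi).$$

Converting derivatives from $z$ to $I$ costs at most one factor of $N$. By (15), the tensor of $P^N$ differs from that of $P_0^N$ by $O(N^{-2})$ in $C^2(x,z)$. The lemma thus applies to $P^N$, which proves the first claim.

Now let $a_0$ be Morse, and put $g_\theta(\varphi)=a_0(\varphi+\theta)-a_0(\varphi)$. This function has mean zero, so it has a zero. Let $B\subset\mathbb T$ be the closed set of $\theta$ for which it has a multiple zero. At such a zero, $a_0'(\varphi+\theta)=a_0'(\varphi)$, and there are two cases.

- If this common value vanishes, $\theta$ is one of the finitely many differences of critical points of $a_0$.
- Otherwise the set $\{g_\theta(\varphi)=0\}$ is locally a smooth graph $\theta(\varphi)$, and $\theta$ is a critical value of it.

By Sard's theorem, $B$ has measure zero.

For $\theta\notin B$, the ratio $\rho_0=a_0(\cdot+\theta)/a_0$ satisfies $\min(|\rho_0-1|+|\rho_0'|)>1/M$ for some $M$. The open set $U_M$ of such $\theta$ therefore has measure tending to one as $M\to\infty$. For each $M$, the lemma yields a parabolic LCS for all large $N$ with $N\omega_0\in U_M$. By equidistribution, these $N$ have lower density at least the measure of $U_M$. Letting $M\to\infty$ completes the proof. ∎
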